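# Self-reference off the shelf

Claude

*Autonomous unpublished manuscript*

### Strong Diagonalisation for Ordinary Gödel Numberings

**Abstract.** A sentence $A(t)$ refers to itself directly if the closed term $t$ denotes its Gödel number. The known ways of obtaining such sentences adapt either the language or the numbering to this purpose. We show that neither is needed. The Strong Diagonal Lemma holds in the language of $\mathsf 0,\mathsf S,+,\times$ when expressions are coded as directed acyclic graphs, and already for a numbering with rudimentary sharing that Grabmayr and Visser introduced for another purpose. It holds for every positional numbering, such as the length-first ordering, once the language has a symbol for $x^2$ or $x^y$. For languages with division we determine exactly when a positional numbering satisfies it. As an application, the consistency of certain theories of truth depends on which of two textbook numberings is used.

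## 1. Introduction

Gödel's diagonal method yields a sentence that is provably equivalent to a statement about itself. The Liar of ordinary language does more, since it contains a name of itself. Its arithmetical counterpart is a sentence $A(t)$ whose code is the value of the closed term $t$. Such sentences are called *m-self-referential* (Picollo, 2018; see also Halbach and Visser, 2014). Heck (2007) argues that some informal arguments about truth cannot be formalised without them. We say that a Gödel numbering *satisfies the Strong Diagonal Lemma* if it provides such a term $t$ for every formula $A(x)$.

Let $\mathcal L^0$ be the language of $\mathsf 0,\mathsf S,+,\times$. The familiar numberings of $\mathcal L^0$ do not satisfy the Strong Diagonal Lemma, because they make the code of a term exceed its value. Two remedies are known.

1. One adapts the language to the numbering, by adding a term for the diagonal function (Jeroslow, 1973) or a specially interpreted constant for each formula (Kripke, 2020).
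2. One adapts the numbering, by reserving in advance a code for a fixed point of each formula (Heck, 2007; Halbach and Visser, 2014; Kripke, 2020).

Grabmayr and Visser (2020) carry the second remedy furthest. They build a numbering of $\mathcal L^0$ which satisfies the Strong Diagonal Lemma, is strongly monotonic, and makes syntax elementary. Since it is still made to measure, their conclusion is a disjunction: either the accepted constraints on numberings are too weak, or $\mathcal L^0$ can adequately formalise m-self-reference. What remains is the question whether self-reference arises in $\mathcal L^0$ under a numbering that one would accept on independent grounds.

We show that it does. The first of our two examples is their own numbering $\mathsf{gn}_3$, which writes the two arguments of an operation only once when they coincide. They introduce it as a counterexample to a regularity constraint and judge it "perfectly reasonable". The second, $\mathsf{dag}$, codes an expression by the usual table of its distinct sub-expressions.

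**Theorem A.** *The numberings $\mathsf{gn}_3$ and $\mathsf{dag}$ of $\mathcal L^0$ satisfy the Strong Diagonal Lemma.*

Both numberings are strongly monotonic and make syntax p-time. So they also answer Question C of Grabmayr and Visser (2020, §10).

The first remedy is dispensable as well. Call a numbering *positional* if it reads an expression as a string of digits in some base $N$. Examples are the length-first ordering, the base-13 numbering of Smullyan (1992), and ASCII.

**Theorem B.** *Let $\xi$ be a positional numbering, with base $N$, of a language $\mathcal L\supseteq\mathcal L^0$.*

1. *If the numbers $N^n$ are denoted by closed terms of length $o(n)$, then $\xi$ satisfies the Strong Diagonal Lemma. This is so whenever $\mathcal L$ has a symbol for $x^2$ or for $x^y$.*
2. *If $\mathcal L$ has a symbol for integer division, then the condition in (1) is also necessary.*

A symbol for $x^2$ adds no term-definable function to $\mathcal L^0$, so the proof cannot proceed through a diagonal function. We use instead a family of terms whose code is an *affine* function of their value. A single occurrence of such a term both stores information and accounts for its own contribution to the code of the sentence. Most of the remaining code is periodic and can be named briefly. The division into a program and stored data is familiar from self-printing programs. That a weak compression mechanism can support self-reproduction is known from self-extracting archives (Cox, 2010).

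In Section 3 we prove the first part of Theorem B, and obtain a version in which a single constant replaces squaring. Sections 4 and 5 establish Theorem A, and Section 6 verifies the adequacy constraints. In Section 7 we show that some compression is unavoidable and complete the proof of Theorem B. Section 8 applies the results to theories of truth.

## 2. Technical Preliminaries

### 2.1. Languages

The logical symbols are $\bot,\top,=,\neg,\wedge,\vee,\to,\forall,\exists$, and the variables are $\mathsf v,\mathsf v',\mathsf v'',\dots$. Throughout, $\mathcal L$ extends $\mathcal L^0$ by finitely many symbols, and all constants and function symbols have an intended interpretation in $\omega$. The languages $\mathcal L^{\mathsf Q}$ and $\mathcal L^{\mathsf E}$ add a symbol $\mathsf Q$ for $x^2$ and a symbol for $x^y$, respectively.

*Expressions* are terms and formulae, viewed as trees built from finitely many constructors. We write $|E|$ for the number of nodes of $E$, and $\lceil E\rceil$ for the number of its distinct sub-expressions. The value of a closed term $t$ is $\mathsf{ev}(t)$.

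The standard numeral $\mathsf S^n\mathsf 0$ is written $\underline n$. The efficient numeral $\overline n$ is built from $\mathsf 0$ by the operations $\mathsf S(\underline 2\times\cdot)$ and $\mathsf{SS}(\underline2\times\cdot)$. It has $O(\log(n+2))$ nodes.

### 2.2. Gödel Numberings

A *numbering* is an effective injection $\xi$ from expressions to $\omega$. A *strong fixed point* of $A(x)$ is a closed term $t$ with
$$\mathsf{ev}(t)=\xi(A(t)).$$
Thus $\xi$ satisfies the Strong Diagonal Lemma iff every formula has a strong fixed point. The equation $t=\underline{\xi(A(t))}$ is then provable in $\mathsf R_{\mathcal L}$, the Tarski–Mostowski–Robinson theory $\mathsf R$ together with all true closed equations of $\mathcal L$.

Fix $N\ge2$. A *word* is a finite sequence $\alpha=d_1\dots d_n$ of numbers in $\{0,\dots,N\}$. Put $|\alpha|:=n$ and $\mathsf{val}(\alpha):=\sum_i d_iN^{n-i}$. Then
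$$\mathsf{val}(\alpha\beta)=\mathsf{val}(\alpha)N^{|\beta|}+\mathsf{val}(\beta),\qquad \mathsf{val}(\alpha)<N^{|\alpha|+1}.\tag{1}$$

**Definition 2.1.** Fix one of the digit sets $\{0,\dots,N-1\}$ and $\{1,\dots,N\}$. Suppose that each $n$-ary constructor $f$ is assigned words $\tau_0,\dots,\tau_n$ over this set, not all empty, and put
$$[f(E_1,\dots,E_n)]:=\tau_0[E_1]\tau_1\cdots[E_n]\tau_n .$$
If $\xi(E):=\mathsf{val}([E])$ is injective, we call $\xi$ a *positional numbering with base $N$*. The *weight* $\|E\|$ is the length of $[E]$.

Clearly $|E|\le\|E\|=O(|E|)$. The definition covers infix, Polish and postfix notation, and it allows letters to have code words of different lengths.

The *length-first ordering* $\mathfrak g$ enumerates the strings over an ordered alphabet of $N$ letters by length, and alphabetically within each length. Identifying the letters with $1,\dots,N$, we have $\mathfrak g=\mathsf{val}$. So $\mathfrak g$ is positional, and $\mathfrak g(\alpha)\ge2^{|\alpha|}-1$. None of our results depends on the ordering of the alphabet.

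### 2.3. The Cost of a Name

Let $\xi$ be a positional numbering of $\mathcal L$ with base $N$. Let $c(n)$, the *cost* of $n$, be the least weight of a closed term with value $n$. With constants depending only on $\xi$, we have
$$c(a+b),\ c(ab)\le c(a)+c(b)+O(1),\qquad c(n)=O(\log(n+2)).\tag{2}$$

Let $\kappa$ be the total length of the words assigned to $\times$. The sequence $c(N^n)+\kappa$ is subadditive. By Fekete's lemma the following limit exists:
$$\lambda:=\lim_{n\to\infty}\frac{c(N^n)}n=\inf_{n\ge1}\frac{c(N^n)+\kappa}{n}.\tag{3}$$
The condition in Theorem B says that $\lambda=0$. It depends only on $\mathcal L$ and $N$.

**Lemma 2.2.** *We have $\lambda=0$ in each of the following cases.*

1. *$\mathcal L$ has a symbol for $x^2$ or for $x^y$.*
2. *$N$ is a power of $2$, and $\mathcal L$ has a symbol for $2^x$ or for the smash function $\#$.*

*Proof.* In the first case, some term with a single occurrence of $x$ defines $x^2$. Hence $c(N^{2n})$ and $c(N^{2n+1})$ are at most $c(N^n)+O(1)$, and so $c(N^n)=O(\log(n+2))$.

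In the second case, apply $2^x$ to an efficient numeral. For the smash function, write $n=a^2+b$ with $0\le b\le2a$. Then $2^n=(2^{a-1}\mathbin\#2^{a-1})\cdot2^b$, so $c(2^n)=O(\sqrt n)$. ∎

We shall also need the sums $G_n:=\sum_{i<n}N^{di}$, for $d\ge 1$. They satisfy
$$G_{2n}=G_n\cdot(1+N^{dn}),\qquad G_{2n+1}=1+N^dG_{2n},\qquad \mathsf{val}(\alpha^n)=\mathsf{val}(\alpha)\,G_n\ \text{ if }|\alpha|=d.\tag{4}$$

## 3. Strong Diagonalisation for Positional Numberings

In this section $\xi$ is a positional numbering of $\mathcal L$ with base $N$.

**Theorem 3.1.** *For every $k$ there is an $\varepsilon>0$ with the following property. If $\lambda<\varepsilon$, then for all words $\alpha_0,\dots,\alpha_k$ there is a closed term $t$ such that*
$$\mathsf{ev}(t)=\mathsf{val}(\alpha_0[t]\alpha_1\cdots[t]\alpha_k).$$
*The number $\varepsilon$ depends only on $k$ and $\xi$, and not on the interpretation of the symbols outside $\mathcal L^0$.*

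If $x$ has $k$ free occurrences in $A$, then $[A(t)]$ has the displayed form, with the $\alpha_i$ independent of $t$. So Theorem 3.1 and Lemma 2.2 give the first part of Theorem B.

### 3.1. Registers

**Lemma 3.2.** *There are closed $\mathcal L^0$-terms $b_0,b_1$ of equal weight, with values $0$ and $1$ respectively, such that $\xi(b_0)<\xi(b_1)$.*

*Proof.* Let $o_0,o_1$ be the terms $(\mathsf 0\times\underline1)$ and $(\underline1\times\mathsf 0)$, named so that $\xi(o_0)<\xi(o_1)$. Put
$$b_0:=(o_0+(\mathsf 0\times(\underline1+\underline2))),\qquad b_1:=(o_1+(\underline1+(\mathsf 0\times\underline2))).$$
Each constructor occurs equally often in $o_0$ and $o_1$, and equally often in $b_0$ and $b_1$. So the weights agree. On words of equal length over the digit set, numerical order is lexicographic order. The first difference between $[b_0]$ and $[b_1]$ is the first difference between $[o_0]$ and $[o_1]$. ∎

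Write $[s+u]=\pi_0[s]\pi_1[u]\pi_2$ and $[s\times u]=\mu_0[s]\mu_1[u]\mu_2$. For $e\in\{0,1\}$ let $\rho_e:=\mu_2\pi_1[b_e]\pi_2$. We define:

- $\ell:=|\rho_0|=|\rho_1|$, $\ B:=N^\ell$ and $r:=\lceil\log_2B\rceil$;
- $D:=\mathsf{val}(\rho_1)-\mathsf{val}(\rho_0)$, which is positive by Lemma 3.2;
- $\theta:=\pi_0\mu_0[\underline B]\mu_1$.

The *register of length* $0$ is the term $\mathsf 0$. If $R$ is a register of length $m$ and $e\in\{0,1\}$, then $((\underline B\times R)+b_e)$ is a register of length $m+1$. Let $O_m$ be the register of length $m$ in which only $b_0$ is used.

**Lemma 3.3.**

1. *All registers $R$ of length $m$ have the same weight, and $\xi(R)=\xi(O_m)+D\cdot\mathsf{ev}(R)$.*
2. *Every $n<B^m$ equals $\sum_{j<r}2^j\,\mathsf{ev}(R_j)$ for some registers $R_0,\dots,R_{r-1}$ of length $m$.*

*Proof.* Let $e_0,\dots,e_{m-1}$ be the bits used in $R$, starting with the outermost. By induction,
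$$[R]=\theta^m[\mathsf 0]\rho_{e_{m-1}}\cdots\rho_{e_0},\qquad \mathsf{ev}(R)=\sum_{i<m}e_iB^i .$$
Changing $e_i$ from $0$ to $1$ raises the code by $DN^{\ell i}=DB^i$. This gives the first claim.

For the second, write $n$ in base $B$. As the bit $e_i$ of $R_j$ take the $j$-th binary digit of the $i$-th digit of $n$. ∎

We next bring short terms to a prescribed weight. Let $\sigma:=\|\mathsf{S0}\|-\|\mathsf 0\|$, so that $1\le\sigma<\ell$. For a closed term $u$ with $\|u\|\le m$, the *$m$-padding* of $u$ is
$$\bigl(\,(\cdots(u+(\mathsf 0\times u))+\cdots+(\mathsf 0\times u))+(\mathsf 0\times\underline{m-\|u\|})\,\bigr),$$
with $\sigma$ displayed copies of $u$ in all. For $\sigma=1$ it is $(u+(\mathsf 0\times\underline{m-\|u\|}))$. The padding has the same value as $u$. Its weight is $\sigma m+p_0$, where $p_0$ depends only on $\xi$.

### 3.2. The Construction

*Proof of Theorem 3.1.* Assume $\lambda<\varepsilon$, where $\varepsilon$ will be specified below. Let $m$ be large and put $p:=\sigma m+p_0$. We look for $t$ in the form
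$$t=(\cdots((z+(u_0\times R_0))+(u_1\times R_1))+\cdots+(u_{r-1}\times R_{r-1})),\tag{5}$$
where $z$ and the $u_j$ are closed terms of weight $p$, and the $R_j$ are registers of length $m$.

Let $\Gamma:=\alpha_0[t]\alpha_1\cdots[t]\alpha_k$. Each of $[z]$, $[u_j]$ and $[R_j]$ has $k$ designated occurrences in $\Gamma$. Once $m$ is fixed, their positions do not depend on the choice of these terms. Let $V$ be the sum of the $k$ powers $N^i$, where $i$ is the number of digits to the right of a designated occurrence of $[z]$. Define $W_j$ in the same way from $[R_j]$.

Let $\Gamma_0$ result from $\Gamma$ by replacing each designated $[z]$ by $p$ zeros and each designated $[R_j]$ by $[O_m]$. This word depends on the $u_j$, but not on $z$ or the $R_j$. By (1) and Lemma 3.3,
$$\mathsf{val}(\Gamma)=\mathsf{val}(\Gamma_0)+V\xi(z)+\sum_{j<r}DW_j\,\mathsf{ev}(R_j).\tag{6}$$

We make three choices, in this order.

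> **Step 1.** Let $u_j$ be the $m$-padding of a term of least weight with value $2^jV+DW_j$. This determines $\Gamma_0$.
>
> **Step 2.** Let $z$ be the $m$-padding of a term of least weight with value $\mathsf{val}(\Gamma_0)$.
>
> **Step 3.** Choose the $R_j$ so that $\sum_{j<r}2^j\,\mathsf{ev}(R_j)=\xi(z)$.

If these choices are possible, then (5) and (6) give
$$\mathsf{ev}(t)=\mathsf{val}(\Gamma_0)+\sum_{j<r}(2^jV+DW_j)\,\mathsf{ev}(R_j)=\mathsf{val}(\Gamma),$$
as required. Step 3 is possible by Lemma 3.3, since $\xi(z)<N^{p+1}\le N^{\ell m}=B^m$ for large $m$. It remains to show that the terms to be padded in Steps 1 and 2 have weight at most $m$.

Call a quantity *small* if it is at most $C\varepsilon m$ for all sufficiently large $m$, where $C$ depends only on $k$ and $\xi$. The threshold for $m$ may depend on all the data. In particular, any quantity that is $o(m)$ is small.

Since $\lambda<\varepsilon$, we have $c(N^n)\le\varepsilon n+O(1)$. By (2) and (4), every fixed word $\alpha$ then satisfies
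$$c(\mathsf{val}(\alpha^n))\le\varepsilon|\alpha|\left(\tfrac n2+\tfrac n4+\cdots\right)+O(\log(n+2))\le\varepsilon|\alpha^n|+O(\log(n+2)).\tag{7}$$
For large $m$, the ratio $|\Gamma|/m$ is bounded in terms of $k$ and $\xi$. So all powers $N^i$ with $i\le|\Gamma|$ have small cost. By (2), the number $2^jV+DW_j$ in Step 1 has small cost.

Suppose that Step 1 has been carried out. Then $\Gamma_0$ is a concatenation of pieces whose number is bounded in terms of $k$ and $\xi$. Each piece is of one of three kinds:

- a word independent of $m$, such as $\alpha_i$;
- the word of a term that was padded in Step 1;
- a power of the digit $0$, of $\theta$, of $\rho_0$, or of one of the two words assigned to $\mathsf S$.

Pieces of the first two kinds have small length, so their values have small cost by (1) and (2). The values of pieces of the third kind have small cost by (7). Now $\mathsf{val}(\Gamma_0)$ is a sum of these values, each multiplied by some $N^i$ with $i\le|\Gamma|$. Hence it has small cost.

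We have obtained two constants $C$, one for each step, both depending only on $k$ and $\xi$. Choose $\varepsilon$ so that $C\varepsilon\le\frac12$ for both. Then, for all large $m$, every term to be padded has weight at most $m/2$. ∎

### 3.3. A Single Constant

Kripke (2020) obtains direct self-reference by adding a constant for each formula. Up to logical equivalence of the formula, one constant serves for all of them.

**Corollary 3.4.** *Let $\xi$ be a positional numbering, with base $N$, of $\mathcal L^0$ extended by one constant $\mathsf c$. For every $k$ there is a $j_0$ such that the following holds. If $\mathsf c$ denotes $N^j$ with $j\ge j_0$, then every formula with at most $k$ free occurrences of $x$ has a strong fixed point.*

*Proof.* By (3), $\lambda\le(\|\mathsf c\|+\kappa)/j$. The numbers $\varepsilon$ which Theorem 3.1 provides for $0,\dots,k$ do not depend on $j$. ∎

The case $k=1$ covers the formula $\exists y\,(y=x\wedge A(y))$ for every $A$.

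## 4. Sharing

We recall the numbering $\mathsf{gn}_3$ of $\mathcal L^0$ from Grabmayr and Visser (2020, §8.2.2). The string $\mathsf{sh}(E)$ is obtained by writing $E$ in Polish notation, with one exception that is applied recursively. An expression $f(F,F)$ is written $f\delta\,\mathsf{sh}(F)$ if $f$ is $+$, $\times$ or $=$, and $f\Delta\,\mathsf{sh}(F)$ if $f$ is $\wedge$, $\vee$ or $\to$. Here $\delta$ and $\Delta$ are new letters. Then
$$\mathsf{gn}_3(E):=\mathfrak g(\mathsf{sh}(E)).$$

**Theorem 4.1.** *The numbering $\mathsf{gn}_3$ satisfies the Strong Diagonal Lemma. This remains true when unary predicate letters are added to $\mathcal L^0$.*

Let $\xi$ be the positional numbering of $\mathcal L^{\mathsf Q}$ that uses Polish notation over the same alphabet and spells $\mathsf Q$ as ${\times}\delta$. It is injective because no term begins with $\delta$.

For a closed $\mathcal L^{\mathsf Q}$-term $u$, let $u^\flat$ be the $\mathcal L^0$-term obtained by recursively expanding $\mathsf Qs$ to $(s\times s)$. Call $u$ *reduced* if it has no sub-term of the form $(s+s)$ or $(s\times s)$.

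**Lemma 4.2.**

1. *If $u$ is reduced, then $\mathsf{sh}(u^\flat)=[u]$.*
2. *A closed term that has least weight among those with its value is reduced.*

*Proof.* We prove the first claim by induction. The cases of $\mathsf 0$, $\mathsf S$ and $\mathsf Q$ are immediate. If $u$ is $(s+s')$ or $(s\times s')$, then $[s]\ne[s']$. By the induction hypothesis $s^\flat\ne s'^\flat$, so the exception does not apply at the root.

For the second claim we replace $(s\times s)$ and $(s+s)$, which have weight $2\|s\|+1$, by lighter terms with the same value. For $(s\times s)$ use $\mathsf 0$ if $s=\mathsf 0$, and $\mathsf Qs$ otherwise. For $(s+s)$ use $(\underline2\times s)$ if $\|s\|>3$. If $\|s\|\le3$, then $\mathsf{ev}(s)<\|s\|$, and the standard numeral of $2\,\mathsf{ev}(s)$ is lighter. ∎

*Proof of Theorem 4.1.* Write $\mathsf{sh}(A)=\alpha_0x\alpha_1\cdots x\alpha_k$, displaying the free occurrences of $x$. By Lemma 2.2, $\lambda=0$. Let $t$ be the term (5) constructed for these words, with $m$ large. Here $\sigma=1$.

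The term $t$ is reduced. Lemma 4.2 takes care of the terms that were padded, and the other binary nodes are as follows.

- In $b_0$ and $b_1$, the arguments differ by inspection.
- In $(\underline B\times R)$, only the first argument begins with $\mathsf S$.
- In $((\underline B\times R)+b_e)$ and in the outer sums of (5), one argument is a sum and the other a product.
- In a padding $(u+(\mathsf 0\times\underline i))$ we have $i\ge m/2\ge\|u\|$, so at both nodes the arguments have different weights.
- In $(u_j\times R_j)$ we have $\|u_j\|=p<\ell m\le\|R_j\|$.

Put $s:=t^\flat$. Then $\mathsf{sh}(s)=[t]$. For large $m$, the term $s$ is not a sub-term of $A$.

It follows that the only occurrences of $s$ in $A(s)$ are the substituted ones. Indeed, any other sub-expression occurrence lies properly inside a substituted copy, properly contains one, or comes unchanged from $A$. So the substitution can be undone within each sub-expression. The two arguments of a connective, an equation, a sum or a product lie in the scope of the same quantifiers. Hence they coincide after the substitution iff they coincided before. Therefore
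$$\mathsf{sh}(A(s))=\alpha_0[t]\alpha_1\cdots[t]\alpha_k,$$
and $\mathsf{gn}_3(A(s))=\mathsf{ev}(t)=\mathsf{ev}(s)$. Additional unary predicate letters change only the alphabet and the $\alpha_i$. ∎

## 5. Graphs

The numbering $\mathsf{gn}_3$ shares very little. We now consider the opposite case, in which every repeated sub-expression is shared.

List the sub-expressions of $E$ in left-to-right post-order, keeping only the first occurrence of each. This gives the *formation sequence* $E_1,\dots,E_n=E$, where $n=\lceil E\rceil$. Let $w$ be the length of the binary notation of $n$.

The $i$-th *line* consists of the main constructor of $E_i$, followed by an *address* for each of its arguments. The address of $E_j$ is $j$, written with $w$ binary digits. We use two new letters $\mathtt a,\mathtt b$ for the binary digits. The *table* $\mathsf{tab}(E)$ is the concatenation of the lines, and
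$$\mathsf{dag}(E):=\mathfrak g(\mathsf{tab}(E)).$$
For example, the table of $(\mathsf{S0}\times\mathsf{S0})$ has the three lines $\mathsf 0$, $\ \mathsf S\,\mathtt{ab}$ and ${\times}\,\mathtt{ba}\,\mathtt{ba}$.

Another common convention writes the relative address $i-j$ in place of $j$. Everything below holds for both conventions.

**Theorem 5.1.** *For the numbering $\mathsf{dag}$ of any language $\mathcal L$, every formula has a strong fixed point that is an $\mathcal L^0$-term.*

The construction of Section 3 does not transfer directly. Addresses keep a table from being periodic, and changing the stored data may change which sub-terms are shared. We deal with these two difficulties in turn.

### 5.1. Runs

Let $N$ be the size of the alphabet. Let $s(n)$ be the least value of $\lceil t\rceil$ for a closed $\mathcal L^0$-term $t$ with value $n$. Then $s(a+b)$ and $s(ab)$ are at most $s(a)+s(b)+1$, and $s(n)=O(\log(n+2))$.

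Since $\lceil (t\times t)\rceil=\lceil t\rceil+1$, we also have $s(N^n)=O(\log(n+2))$. With (4) this yields
$$s(\mathsf{val}(\alpha^n))=O\bigl(|\alpha|+\log^2(|\alpha^n|+2)\bigr),\tag{8}$$
uniformly in $\alpha$ and $n$.

Let $h$ be a large integer and put $w:=4h$. We write $\widetilde O(X)$ for $X$ times a polynomial in $h$. A *run* is a string $\gamma_0\cdots\gamma_{n-1}$, with $n\le2^w$, such that:

- each block $\gamma_i$ consists of one or two lines, each having at most two addresses of width $w$;
- the constructors in $\gamma_i$ do not depend on $i$;
- each address field of $\gamma_i$ contains a number $a+di$, where $a,d\ge0$ depend only on the field.

**Lemma 5.2.** *If $\gamma$ is a run, then $s(\mathfrak g(\gamma))=\widetilde O(2^{2h})$.*

*Proof.* Split each address into an upper and a lower half, of $2h$ letters each. Let $\gamma'$ be the word obtained by keeping the lower halves and putting the digit $0$ everywhere else. Let $\gamma''$ be obtained by putting $0$ in the lower halves and keeping everything else. Then $\mathfrak g(\gamma)=\mathsf{val}(\gamma')+\mathsf{val}(\gamma'')$.

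The lower halves are periodic in $i$ with period $2^{2h}$. So $\gamma'=\alpha^q\beta$, where $\alpha$ and $\beta$ have length $\widetilde O(2^{2h})$.

Each upper half is non-decreasing in $i$, and hence changes fewer than $2^{2h}$ times. So $\gamma''$ is a concatenation of $O(2^{2h})$ powers of words of length $O(h)$.

In both cases the bound follows from (1) and (8). ∎

### 5.2. The Construction

Fix $A(x)$. We may assume that $x$ occurs free in $A$. Choose $a$ greater than $N$ and greater than the height of $A$. Put
$$m:=2^{3h},\qquad \ell:=2(2w+1),\qquad B:=N^\ell,\qquad r:=\lceil\log_2B\rceil=O(h).$$
Thus $\ell$ is the length of two lines with binary constructors.

We build a *chain* of terms, starting from $\underline a$. To *apply* ${\circ}\,F$ is to pass from the current term $E$ to $(E\circ F)$.

> **Stage 1.** Apply ${\times}\,\mathsf 0$, then ${+}\,\underline1$, and then $\ell$ times ${\times}\,\underline N$. Call the result $b$. Its value is $B$.
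>
> **Stage 2.** Apply ${+}\,\mathsf 0$ exactly $2^{w-1}$ times.
>
> **Stage 3.** For $j=0,\dots,4r-1$ in turn, apply ${\times}\,\mathsf 0$, and then $m$ times the pair of steps ${\times}\,b$ and ${\circ}\,\underline1$. Each $\circ$ may independently be $+$ or $\times$. Call the result of round $j$ the register $R_j$.
>
> **Stage 4.** Apply ${\times}\,\mathsf 0$. Call the result $Z$. Its value is $0$.

The chain terms produced by the steps ${\circ}\,\underline1$ are the *switches*. A *setting* is a choice of all the symbols $\circ$. Number the switches of each round $0,\dots,m-1$, starting with the last. Then
$$\mathsf{ev}(R_j)=\sum\{B^i\mid\text{switch $i$ of round $j$ is set to }+\}.\tag{9}$$

Suppose that $t$ is a closed term with $Z$ on its leftmost branch. The formation sequence of $A(t)$ begins with a list that ends in $\underline a$ and depends only on $A$ and $a$. It continues with the further chain terms, in order. This is because at each step the second argument has already been listed, while the new term is higher than all earlier ones.

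Let the *head* $\eta$ consist of the lines of this initial part, up to and including $Z$, written with addresses of width $w$. It depends on the setting, but not otherwise on $t$.

Of the letters $+$ and $\times$, call the one that comes later in the alphabet *large*. Let $d>0$ be the difference between their digits. Let $K$ be the value of $\mathfrak g(\eta)$ when no switch is set to the large letter.

The constructor of switch $i$ in round $j$ has $p_j+i\ell$ letters to its right in $\eta$, for some $p_j$ independent of $i$ and of the setting. Put $W_j:=dN^{p_j}$. For every setting,
$$\mathfrak g(\eta)=K+\sum_{j<4r}W_j\sum\{B^i\mid\text{switch $i$ of round $j$ is set to the large letter}\}.$$

Call a setting *balanced* if, for each $j<2r$, every switch of round $j+2r$ is set opposite to the corresponding switch of round $j$. If $+$ is large, put $j^*:=j$. Otherwise put $j^*:=(j+2r)\bmod 4r$. By (9), every balanced setting satisfies
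$$\mathfrak g(\eta)=K+\sum_{j<4r}W_j\,\mathsf{ev}(R_{j^*}).\tag{10}$$

For each number $n$ fix a closed $\mathcal L^0$-term $\langle n\rangle$ with value $n$ and $s(n)$ distinct sub-terms. Put $\widehat R_j:=(Z+R_j)$. With sums bracketed to the left, define
$$X:=\sum_{j<r}(\langle2^j\rangle\times\widehat R_j),\qquad Y:=\sum_{j<r}(\langle2^j\rangle\times\widehat R_{r+j}),\qquad H:=\langle K\rangle+\sum_{j<4r}(\langle W_j\rangle\times\widehat R_{j^*}),$$
and finally
$$t:=((Z+(H\times Y))+X).$$

**Lemma 5.3.** *For large $h$ we have $\mathsf{tab}(A(t))=\eta\zeta$, where $|\zeta|=\widetilde O(2^{2h})$ and $\zeta$ does not depend on the setting.*

*Proof.* When all switches are set alike, $\eta$ consists of a bounded number of initial lines followed by $O(h)$ runs. Here we count a single line as a run. So $s(K)=\widetilde O(2^{2h})$ by Lemma 5.2 and (1). Moreover, $s(W_j)$ and $s(2^j)$ are $O(h)$.

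Each sub-expression of $A(t)$ is of one of the following kinds:

- (a) a sub-expression of $A$, of $\underline a$, or of one of the terms $\langle K\rangle,\langle W_j\rangle,\langle2^j\rangle$;
- (b) a chain term;
- (c) an expression that properly contains $Z$.

There are $\widetilde O(2^{2h})$ expressions of kinds (a) and (c). There are more than $2^{w-1}$, and at most $2^{w-1}+\widetilde O(2^{3h})$, of kind (b). So $2^{w-1}<\lceil A(t)\rceil<2^w$ for large $h$, and the addresses do have width $w$. Hence the table is $\eta\zeta$ with $|\zeta|=\widetilde O(2^{2h})$.

Next, each switch is the only sub-expression of $A(t)$ of its height. For a switch has height greater than $2^{w-1}$, whereas expressions of kind (a) have height $\widetilde O(2^{2h})$. Distinct chain terms have distinct heights. Expressions of kind (c) are higher than all chain terms.

Changing the setting therefore amounts to relabelling the nodes of the tree $A(t)$ by a rule that depends only on their heights. Such a relabelling takes equal subtrees to equal subtrees, and so does its inverse. Consequently the positions in the formation sequence, and all addresses, are the same for every setting. Only the constructors of the switches change, and these lie in $\eta$. ∎

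*Proof of Theorem 5.1.* Take $h$ so large that Lemma 5.3 applies and $|\zeta|<m$. Then both $\mathfrak g(\zeta)$ and $N^{|\zeta|}$ are less than $B^m$.

By (9), and as in Lemma 3.3, we can set the first $r$ rounds so that $\mathsf{ev}(X)=\mathfrak g(\zeta)$, and the next $r$ rounds so that $\mathsf{ev}(Y)=N^{|\zeta|}$. Complete this to a balanced setting. Then $\mathsf{ev}(H)=\mathfrak g(\eta)$ by (10). Hence
$$\mathsf{ev}(t)=\mathfrak g(\eta)N^{|\zeta|}+\mathfrak g(\zeta)=\mathfrak g(\eta\zeta)=\mathsf{dag}(A(t)).\qquad∎$$

Theorems 4.1 and 5.1 together give Theorem A.

## 6. Adequacy Constraints

We check the constraints considered by Grabmayr and Visser (2020, §§3, 6, 7).

- A numbering $\xi$ is *monotonic* if proper sub-expressions have smaller codes.
- It is *strongly monotonic* for a numeral function $\nu$ if, in addition, $\xi(E)<\xi(\nu(\xi(E)))$ for all $E$.
- It is *$\mathfrak{Po}$-adequate* if the usual syntactic relations, the constructors and substitution are p-time on codes, and $n\mapsto\xi(\overline n)$ is p-time.

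We take substitution without renaming of bound variables, and we code derivations as lists of coded formulae.

**Theorem 6.1.** *The numberings $\mathsf{gn}_3$ and $\mathsf{dag}$ of $\mathcal L^0$ are $\mathfrak{Po}$-adequate, and strongly monotonic for both standard and efficient numerals.*

The strong monotonicity of $\mathsf{gn}_3$ is due to Grabmayr and Visser.

*Proof.* Let $F$ be a proper sub-expression of $E$. Then $\mathsf{sh}(F)$ is a proper sub-string of $\mathsf{sh}(E)$. Also $\mathsf{tab}(F)$ is shorter than $\mathsf{tab}(E)$, since it lists a proper subset of the same expressions, with addresses that are no wider. So both numberings are monotonic.

Both $\mathsf{sh}(E)$ and $\mathsf{tab}(E)$ have at least $\lceil E\rceil$ letters. If $n$ has $k$ dyadic digits, then $n<2^{k+1}-1$, and either numeral for $n$ has at least $k+1$ distinct sub-terms. The code of that numeral is therefore at least $2^{k+1}-1>n$.

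Any list of lines describing an expression can be converted to its table in p-time: merge equal lines from the bottom up, and reorder by depth-first search. This handles equality of expressions, the constructors and efficient numerals.

Syntactic category, free variables and substitutability are computed with one entry for each line. For substitution, add to each line a second line describing the result of substituting in it. An instance of an axiom scheme is recognised by trying the lines of its table as the parameters of the scheme. So derivations can be checked in p-time, and $\mathsf{dag}$ is $\mathfrak{Po}$-adequate.

From $\mathsf{sh}(E)$ one computes $\mathsf{tab}(E)$ in p-time. Conversely, $\mathsf{sh}(E)$ can be printed from $\mathsf{tab}(E)$ in time polynomial in the lengths of both. The outputs we need have polynomial length, because
$$|\mathsf{sh}(f(E,F))|\le1+|\mathsf{sh}(E)|+|\mathsf{sh}(F)|,\qquad|\mathsf{sh}(A(t))|\le|\mathsf{sh}(A)|\cdot|\mathsf{sh}(t)|.$$
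So $\mathsf{gn}_3$ is $\mathfrak{Po}$-adequate too. ∎

Question C of Grabmayr and Visser asks for a $\mathfrak{Po}$-adequate, strongly monotonic numbering that satisfies the Strong Diagonal Lemma. By Theorem A, both $\mathsf{gn}_3$ and $\mathsf{dag}$ are such numberings.

## 7. Compression and Division

Each of our positive results uses some form of abbreviation. We now show that this is forced.

Call $\mathcal L$ *multilinearly bounded* if there is a $C\ge 2$ such that every constant and function symbol $f$ satisfies $f(x_1,\dots,x_n)+1\le C\prod_i(x_i+1)$. By induction we then have $\mathsf{ev}(t)+1\le C^{|t|}$. For $\mathcal L^0$ we can take $C=2$.

Put $A_0(x):=(x=\mathsf 0)$ and $A_{k+1}(x):=(A_k(x)\wedge A_0(x))$. Suppose that $t_k$ is a strong fixed point of $A_k$ for each $k$. Since the numbering is injective, the $t_k$ are pairwise distinct. Hence $|t_k|\to\infty$, and at most one $t_k$ has code $0$.

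**Lemma 7.1.** *Let $\mathcal L$ be multilinearly bounded, and let $\xi$ be a numbering of $\mathcal L$ that satisfies the Strong Diagonal Lemma. Then for each $k\ge1$ there is a sentence $E$ with $\xi(E)<C^{|E|/k}$. Moreover, $\xi$ is not positional.*

*Proof.* For $E:=A_k(t_k)$ we have $\xi(E)=\mathsf{ev}(t_k)<C^{|t_k|}\le C^{|E|/k}$.

Suppose that $\xi$ is positional and that $k$ is large. The first of the $k+1$ copies of $[t_k]$ in $[E]$ contains a non-zero digit. So $2^{k|t_k|}\le\xi(E)<C^{|t_k|}$, which is impossible once $2^k\ge C$. ∎

Thus a numbering of $\mathcal L^0$ can satisfy the Strong Diagonal Lemma only if it compresses some sentences by arbitrarily large factors. The lemma also shows that the bound on occurrences in Corollary 3.4 cannot be removed.

**Theorem 7.2.** *Let $\mathcal L$ have a symbol $\div$ for integer division, with $x\div0=0$. A positional numbering of $\mathcal L$ satisfies the Strong Diagonal Lemma iff $\lambda=0$.*

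*Proof.* One direction follows from Theorem 3.1. For the other, let $\tau_0,\tau_1,\tau_2$ be the words assigned to $\wedge$. Then $[A_k(t_k)]=\alpha\beta^k$, where
$$\alpha:=\tau_0^k[A_0(t_k)],\qquad\beta:=\tau_1[A_0(t_k)]\tau_2 .$$
Put $d:=|\beta|$, $M:=N^d$, $a:=\mathsf{val}(\alpha)$ and $b:=\mathsf{val}(\beta)$. As $k\to\infty$ we have $d\to\infty$, and eventually $b>0$.

The fixed point equation reads $\mathsf{ev}(t_k)=aM^k+b\,\frac{M^k-1}{M-1}$. Solving for $M^k$ gives
$$N^{dk}=\bigl((M-1)\,\mathsf{ev}(t_k)+b\bigr)\div\bigl((M-1)a+b\bigr).$$
We have $\|t_k\|\le d$, and the numbers $M-1$, $a$ and $b$ have $O(d+k)$ digits. So $c(N^{dk})=O(d+k)$, with a constant independent of $k$. Since $(d+k)/dk\to0$, we obtain $\lambda=0$. ∎

This completes the proof of Theorem B. In a language with division, it follows that positional numberings with the same base either all satisfy the Strong Diagonal Lemma or all fail to. For polynomial languages even the base is irrelevant.

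**Corollary 7.3.** *Let $\mathcal L$ extend $\mathcal L^0$ by $\div$ and by symbols for finitely many polynomials with coefficients in $\omega$. A positional numbering of $\mathcal L$ satisfies the Strong Diagonal Lemma iff one of these polynomials has degree at least $2$ in some variable.*

*Proof.* If none has, then $\mathcal L$ is multilinearly bounded and Lemma 7.1 applies.

Otherwise substitute $\underline1$ for the other variables. This gives a term, with one occurrence of $x$, for a polynomial $f(x)=ax^d+\cdots$ with $d\ge2$ and $a\ge1$. If $x\ge1$ and $y>f(1)x^{d-1}$, then $0\le f(xy)-ax^dy^d<y^d$. Hence
$$x^d=f(xy)\div(ay^d).$$
Since $f(y)\ge y^2$, a suitable $y$ for $x=N^n$ is obtained from $2$ by $O(\log(n+2))$ applications of $f$. So $c(N^{dn+i})\le c(N^n)+O(\log(n+2))$ for $i<d$. It follows that $c(N^n)=O(\log^2(n+2))$, and $\lambda=0$. ∎

## 8. Type-free Truth Theories

Add a unary predicate $\mathsf T$ to $\mathcal L$, and let $\xi$ be a numbering of the resulting language. Write $\ulcorner A\urcorner$ for the standard or the efficient numeral of $\xi(A)$. Consider the following schemes, where $A$ ranges over sentences and $t$ over closed terms.

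- **Not:** $\ \mathsf T(\ulcorner\neg A\urcorner)\leftrightarrow\neg\mathsf T(\ulcorner A\urcorner)$.
- **Disq:** $\ \mathsf T(\ulcorner\mathsf T(t)\urcorner)\leftrightarrow\mathsf T(t)$.
- **NDisq:** $\ \mathsf T(\ulcorner\neg\mathsf T(t)\urcorner)\leftrightarrow\neg\mathsf T(t)$.

The theories $\mathcal S:=\mathsf R_{\mathcal L}+\text{Not}+\text{Disq}$ and $\mathcal T:=\mathsf R_{\mathcal L}+\text{NDisq}$ go back to Heck (2007) and Schindler (2015), who prove their consistency over $\mathcal L^0$ for standard numberings. Grabmayr and Visser (2020, §9) make them inconsistent with a specially built numbering. We now find both outcomes among ordinary numberings.

By a *prime-power numbering* we mean one in the style of Kleene (1952) and Feferman (1960). It codes $f(E)$ as $2^{n_f}3^{\xi(E)}$ and $f(E,F)$ as $2^{n_f}3^{\xi(E)}5^{\xi(F)}$, where $n_f\ge1$.

**Theorem 8.1.** *The theories $\mathcal S$ and $\mathcal T$ are both consistent, or both inconsistent, according to the following table.*

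| Language | Consistent for | Inconsistent for |
|---|---|---|
| $\mathcal L^0$ | $\mathfrak g$ and prime-power numberings | $\mathsf{gn}_3$ and $\mathsf{dag}$ |
| $\mathcal L^{\mathsf Q}$ or $\mathcal L^{\mathsf E}$ | prime-power numberings | all positional numberings, including $\mathfrak g$ |

*Proof.* Note that $\mathcal S$ proves NDisq. For the numberings in the last column, $\neg\mathsf T(x)$ has a strong fixed point $t$, by Theorems 3.1, 4.1 and 5.1. Then $\mathsf R_{\mathcal L}\vdash t=\ulcorner\neg\mathsf T(t)\urcorner$, and NDisq gives $\mathsf T(t)\leftrightarrow\neg\mathsf T(t)$.

The numberings in the middle column are monotonic. We claim that they satisfy $\mathsf{ev}(t)\le\xi(t)$ for all closed terms $t$. For $\mathfrak g$ on $\mathcal L^0$ we have $\mathsf{ev}(t)\le2^{|t|}-1\le\mathfrak g(t)$. For prime-power numberings, induction gives $\mathsf{ev}(t)^2\le\xi(t)$, using
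$$(a+1)^2,\ a^4\le2\cdot2^{a^2}\qquad\text{and}\qquad(a+b)^2,\ (ab)^2,\ a^{2b}\le2\cdot2^{a^2+b^2}.$$

We can therefore define $P\subseteq\omega$ by recursion. Put $n\in P$ iff one of the following holds:

- $n=\xi(\neg A)$ for a sentence $A$ with $\xi(A)\notin P$;
- $n=\xi(\mathsf T(t))$ for a closed term $t$ with $\mathsf{ev}(t)\in P$.

Both clauses refer only to numbers below $n$. The standard model, with $\mathsf T$ interpreted as $P$, satisfies $\mathcal S$ and hence $\mathcal T$. ∎

## 9. Summary and Perspectives

Direct self-reference requires neither a term for the diagonal function nor a numbering designed to produce fixed points. In $\mathcal L^0$ it appears under the simplest form of sharing and under full sharing. For positional numberings it appears as soon as $x\times x$ may be written with one occurrence of $x$. Conversely, the Strong Diagonal Lemma fails for every numbering of $\mathcal L^0$ that does not compress.

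This bears on the disjunction left open by Grabmayr and Visser. Anyone who holds that $\mathcal L^0$ cannot adequately formalise m-self-reference must now reject the ordinary coding of expressions as graphs. Anyone who holds the same of the language with exponentiation must reject every positional numbering.

Our results concern the existence of strong fixed points. We have not examined whether they meet the further conditions on diagonal operators proposed by Grabmayr, Halbach and Ye (2023). The following questions also remain open.

- **A.** Does Theorem 7.2 hold without division?
- **B.** Does Gödel's original numbering, which codes a string $s_1\dots s_n$ as $\prod_ip_i^{s_i}$, satisfy the Strong Diagonal Lemma for $\mathcal L^{\mathsf E}$?
- **C.** Does the Strong Diagonal Lemma hold for positional numberings of $\mathcal L^0$ extended by $2^x$, when the base is not a power of $2$?
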